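\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\SF}{\textsc{Steiner Forest}\xspace}
\newcommand{\ST}{\textsc{Steiner Tree}\xspace}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}

\title{Approximating Steiner Forest in Bounded Treewidth Graphs\\
with a Nearly Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \SF problem asks for a cheapest subgraph of an edge-weighted graph that
joins each of a given set of vertex pairs. It is NP-hard already for
treewidth~3. On graphs of treewidth $k$, the fastest known
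$(1+\eps)$-approximation, due to Feldmann and Lampis [TALG, 2025], takes time
$2^{O(\frac{k^2}{\eps}\log\frac{k}{\eps})}\cdot n^{O(1)}$. We give a
deterministic approximation scheme that takes time
$2^{O(\frac{k}{\eps}\log k)}\cdot n^{O(1)}$. This removes from the exponent both
a factor of $k$ and the logarithmic dependence on $1/\eps$. We also show that the
new exponent is nearly optimal. Unless 3-SAT formulas of size $s$ can be decided
in time $2^{s^{1-\Omega(1)}}$, no scheme runs in time
$2^{(k/\eps)^{1-\Omega(1)}}\cdot n^{O(1)}$, and this remains true when $1/\eps$
is tied to any fixed positive power of $k$.
\end{abstract}

\section{Introduction}

An instance of \SF is a graph $G=(V,E)$ with positive edge weights, together with
a set $D$ of vertex pairs called \emph{demands}. The vertices that occur in
demands are the \emph{terminals}. A solution is a subgraph containing a path
between the two ends of every demand, and we look for a solution of minimum total
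weight. This is one of the basic problems of network design. It contains \ST,
where all terminals have to be joined to one another, and so it is
APX-hard~\cite{CC08}. On graphs of treewidth $k$ the two problems are very
different. \ST can be solved exactly in time $2^{O(k)}n^{O(1)}$~\cite{BCKN15},
whereas \SF is NP-hard for $k=3$~\cite{BHM11,Gas10}.

Bounded treewidth does help if we accept a small error. Bateni, Hajiaghayi and
Marx~\cite{BHM11} showed how to find a $(1+\eps)$-approximation in time
$n^{O(k^2/\eps)}$. Feldmann and Lampis~\cite{FL25} then obtained an
\emph{efficient parameterized approximation scheme (EPAS)}, that is, a scheme in
which the degree of the polynomial depends on neither $k$ nor $\eps$. Its runtime
is $2^{O(\frac{k^2}{\eps}\log\frac{k}{\eps})}\cdot n^{O(1)}$, and to our
knowledge this is still the best bound. The quantity $k^2/\eps$ governs both
algorithms. Our main result is that it can be replaced by $k/\eps$, and that the
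logarithmic factor need not depend on $\eps$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $0<\eps\le 1$ and a \SF instance
on an $n$-vertex graph of treewidth at most $k$, where $k\ge2$, computes a
$(1+\eps)$-approximation in time $2^{O(\frac{k}{\eps}\log k)}\cdot n^{O(1)}$.
\end{theorem}

This is an improvement in each parameter separately. For fixed $\eps$, the
dependence on the treewidth drops from $2^{O(k^2\log k)}$ to $2^{O(k\log k)}$. We
therefore get a PTAS up to treewidth $O(\log n/\log\log n)$, which is the square
of the range covered by~\cite{FL25}. For fixed $k$, the dependence on the error
drops from $2^{O(\frac1\eps\log\frac1\eps)}$ to $2^{O(1/\eps)}$, so a ratio of
$1+1/\log n$ can be reached in polynomial time.

One may next ask whether $k$ and $1/\eps$ have to be multiplied at all.
NP-hardness for constant $k$ and APX-hardness for unbounded $k$ leave room for a
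runtime such as $2^{O(k\log k+1/\eps)}n^{O(1)}$. Questions of this kind used to
be settled under the Exponential Time Hypothesis (ETH), but two refutations of
ETH were announced in October 2026 (see~\cite{MIT26}). We use a weaker assumption
that they do not affect. \emph{Weak ETH} states that for no $\gamma>0$ can 3-SAT
be solved in time $2^{O(s^{1-\gamma})}$, where the size $s$ is the number of
variables plus clauses. It is equivalent to the Satisfiability Hypothesis of
Stearns and Hunt~\cite{MIT26}.

\begin{theorem}\label{thm:lower}
Fix a rational $a>0$ and $0<\gamma<1$. Under Weak ETH, there is no algorithm
that, given $k$ and an unweighted \SF instance with a tree decomposition of width
at most $k$, computes a $(1+\eps)$-approximation for $\eps=1/\lceil k^a\rceil$ in
time $2^{O((k/\eps)^{1-\gamma})}\cdot n^{O(1)}$.
\end{theorem}

Since $a$ is arbitrary, a polynomial saving in one parameter cannot be bought
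with an additive polynomial term in the other. For example, the exponents
$k^{1-\gamma}/\eps+k^c$ and $k/\eps^{1-\gamma}+\eps^{-c}$ are excluded for every
constant $c$. The two theorems do not match exactly, as Weak ETH says nothing
about logarithmic factors. We leave open whether the factor $\log k$ in
Theorem~\ref{thm:main} can be removed.

\subsection{Overview of Techniques}

We work in the framework of~\cite{BHM11}. A terminal is \emph{active} at a node
of a rooted tree decomposition if it lies below the node and has a demand to a
vertex outside that subtree. In every solution the active terminals are spread
over at most $k+1$ components, since each of these components meets the bag.
Suppose that we can list a few partitions for each node, so that some
near-optimal solution induces a listed partition everywhere. Then dynamic
programming finds a solution that is at least as good. To make such lists,
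\cite{BHM11} describes each component by a net of its terminals, and connects
components that are too close to be told apart by their nets. Feldmann and
Lampis~\cite{FL25} precede this with a stage that ties terminals together, which
leaves fewer candidates for each net point. We keep their two-stage plan and
change the argument in both stages.

\smallskip
\textbf{Saving a factor of $k$.} In~\cite{BHM11,FL25} the components are ordered
by their position in the decomposition, and one component may pay for $k$
connections. A component of cost $L$ can then afford only connections of length
about $\eps L/k$, so its net has $O(k/\eps)$ points. We order the components by
cost instead, and connect two of them when their distance is $O(\eps)$ times the
\emph{smaller} cost. The connections form a forest and either end can pay, so
each component pays once. Nets with $O(1/\eps)$ points now suffice.

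\smallskip
\textbf{Removing $\log(1/\eps)$.} Choosing $1/\eps$ points among even
$1/\eps^2$ candidates gives $2^{\Omega(\frac1\eps\log\frac1\eps)}$ possibilities,
so the polynomial number of candidates in~\cite{FL25} is too large for us. We
instead build each net from coarse to fine, as in a chaining argument, and look
for the points at scale $\delta$ only near those at scale $2\delta$. This is
efficient except around \emph{bunches}, which are sets of many $\delta$-separated
terminals inside a ball of radius $O(\delta)$. Whenever a node has $k/\eps$
bunches at one scale, we collapse each of them to a single terminal. The whole
step increases the optimum by only $O(k\delta)$, because it involves just $k+1$
components. The key point is a packing lemma, by which the scales of all
collapsed bunches, over all nodes and all scales together, add up to at most the
optimum. Nothing is lost for the number of scales or for the height of the
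decomposition. In particular, we do not need to balance the decomposition.

\smallskip
\textbf{Lower bound.} The NP-hardness proof of~\cite{BHM11} represents the two
truth values by two hub vertices, and a solution can cheat by joining the hubs.
We split the variables of a formula with $m$ clauses into $\Theta(k)$ blocks, each
with its own pair of hubs. If every assignment falsifies a constant fraction of
the clauses, then a solution has to cheat in a constant fraction of the blocks.
This adds $\Omega(k)$ to a cost of $O(m)$, so it is detected with $k/\eps=O(m)$.

\subsection{Related work}

In general graphs, the ratio $2$ of Agrawal, Klein and Ravi~\cite{AKR95} was
recently improved by Ahmadi et al.~\cite{AGHJM25}, and then to $1.994$ by Gupta
and Traub~\cite{GT25}. Exact algorithms for the parameters vertex cover and
feedback edge set can be found in~\cite{FL25}.

Besides~\cite{BHM11,FL25}, the work closest to ours is the planar approximation
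scheme of Eisenstat, Klein and Mathieu~\cite{EKM12}. It contains a near-linear
time algorithm for bounded branchwidth, which contracts the surroundings of a
separator when they contain much edge length. The idea of letting a dense region
pay for its own simplification is thus already present there. Their error,
however, is $\eps$ times the weight of the whole graph, which can be far larger
than the optimum.

Our packing lemma is a simple relative of the Carleson packing estimates for
curves in geometric measure theory~\cite{Jon90,Sch07}, and the potential in its
proof is a discrete form of one-dimensional Hausdorff content. Charging dense
regions to a quantity that decreases from scale to scale also appears in the
analysis of greedy online \SF by Gholami et al.~\cite{GHHJ26}. We do not rely on
these results.

\section{Preliminaries}\label{sec:prelims}

We write $w$ for the edge weights and $\cost(F)$ for the total weight of a
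subgraph $F$. Solutions are identified with their edge sets and regarded as
spanning subgraphs, so an unused vertex is a component by itself. They may contain
cycles. We assume that $D\neq\emptyset$ and that a solution exists, and we denote
an optimal one by $F^\star$. All distances, diameters and balls refer to the
shortest-path distance $\dist$ of $G$. Balls are closed and centered at vertices.
Polynomial factors in the encoding length of the weights are suppressed.

\begin{definition}
A \emph{tree decomposition} of $G$ is a tree whose nodes $x$ carry \emph{bags}
$B_x\subseteq V$, such that both ends of each edge occur together in some bag, and
the nodes whose bags contain any given vertex form a nonempty subtree. Its
\emph{width} is $\max_x|B_x|-1$, and the \emph{treewidth} of $G$ is the least
possible width.
\end{definition}

Our decompositions are rooted, the root bag is empty, and each node has at most
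two children. Every edge of $G$ is \emph{assigned} to one node whose bag contains
both its ends, and no node is assigned more than one edge. By adding a root and
duplicating nodes, any decomposition can be put in this form in polynomial time
without changing its width. A node counts as its own ancestor. Let $V_x$ be the
union of the bags in the subtree of $x$, and let $E_x$ be the set of edges assigned
to that subtree.

We have $v\in V_x\setminus B_x$ exactly when $x$ is a proper ancestor of the
highest node whose bag contains $v$. All edges at such a vertex belong to $E_x$,
and a path that leaves $V_x\setminus B_x$ must meet $B_x$. The set of
\emph{active terminals} at $x$ is
\[
A_x=\{t\in V_x\setminus B_x : \{t,t'\}\in D\text{ for some }t'\notin V_x\}.
\]
Unlike~\cite{FL25}, we do not count bag vertices as active.

\begin{lemma}\label{lem:active}
The following hold for every node $x$.
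\begin{enumerate}[(a)]
\item In any solution, a component that meets $A_x$ also meets $B_x$.
\item Let $t\in V_x\setminus B_x$ and $t\in A_y$, where $y$ is not a proper
descendant of $x$. Then $y$ is an ancestor of $x$, and $t\in A_x$.
\item Every nonempty $W\subseteq A_x$ has a \emph{longest-lived} element $u$,
meaning that $u\in A_y$ for each ancestor $y$ of $x$ with $W\cap A_y\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), such a component contains a path that leaves $V_x\setminus B_x$. For (b),
both $x$ and $y$ are ancestors of the highest node containing $t$, so $y$ is an
ancestor of $x$. Hence $V_x\subseteq V_y$, and a partner of $t$ outside $V_y$ is
also outside $V_x$. For (c), let $y^*$ be the highest ancestor of $x$ with
$W\cap A_{y^*}\neq\emptyset$, and take $u$ in this intersection. Every node $y$
between $x$ and $y^*$ has $u\in V_y\setminus B_y$, and so $u\in A_y$ by~(b).
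\end{proof}

For a solution $F$, let $\pi_x(F)$ be the partition of $A_x\cup B_x$ given by the
components of $F$. Each of its classes meets $B_x$, by Lemma~\ref{lem:active}(a).
Given a family $\Pi_x$ of partitions of $A_x\cup B_x$ for each node, we say that
$F$ \emph{conforms} to these families if $\pi_x(F)\in\Pi_x$ for all $x$.

\begin{definition}
A vertex set is \emph{$\delta$-separated} if any two of its elements are at
distance more than $\delta$. A \emph{$\delta$-net} of $S\subseteq V$ is a maximal
$\delta$-separated subset of $S$.
\end{definition}

A $\delta$-net can be found greedily, and each point of $S$ is within distance
$\delta$ of it. We need the following standard bound.

\begin{lemma}\label{lem:net}
If $C$ is a connected subgraph with $\cost(C)\le L$ and $0<\delta\le L$, then every
$\delta$-separated set $N\subseteq V(C)$ has size at most $2L/\delta$.
\end{lemma}

\begin{proof}
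We may assume $|N|\ge2$. Walking around a spanning tree of $C$ gives a closed walk
of length at most $2L$. The first visits to the points of $N$ cut it into $|N|$
pieces, each longer than $\delta$.
\end{proof}

\section{A faster approximation scheme for treewidth}\label{sec:alg}

This section proves Theorem~\ref{thm:main}. Until the final proof, we assume that
a decomposition of width at most $k$ is given, that $k\ge2$, and that
$1/\eps\geq2$ is a power of two. In Section~\ref{sec:thin} we replace the active
terminals by representatives that have few bunches at every scale. In
Section~\ref{sec:partitions} we use the representatives to list partitions to
which a near-optimal solution conforms. We start with two known tools, the first
of which is the usual rounding of weights.

\begin{lemma}\label{lem:round}
At the loss of a factor $1+\eps$ in the approximation ratio, we may assume that all
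weights are integers between $1$ and $n^2/\eps$.
\end{lemma}

\begin{proof}
Let $U$ be the largest distance between the two ends of a demand. Buying shortest
paths for a spanning forest of the graph $(V,D)$ shows that
$U\le\cost(F^\star)\le nU$. Delete all edges heavier than $nU$, and give each other
edge the weight $w'(e)=\lceil w(e)/\lambda\rceil$, where $\lambda=\eps U/n$. Then
$w\le\lambda w'$. Since $F^\star$ is a forest,
$\lambda w'(F^\star)\le\cost(F^\star)+n\lambda\le(1+\eps)\cost(F^\star)$.
\end{proof}

From now on all costs, and the optimum $F^\star$, refer to the rounded instance.
Let $\Delta$ be the least power of two that is at least $\cost(G)$. The set of
\emph{scales} is $\mc S=\{\eps,2\eps,4\eps,\dots,\Delta\}$, and it has size
$O(\log(n/\eps))$.

The second tool is a version of the dynamic program of Bateni, Hajiaghayi and
Marx. Our conventions differ slightly from theirs, so we include a proof.

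\begin{lemma}[cf.~\cite{BHM11}]\label{lem:dp}
Let families $\Pi_x$ of total size $p$ be given, and suppose that some solution
$\widetilde F$ conforms to them. Then a solution of cost at most
$\cost(\widetilde F)$ can be computed in time $k^{O(k)}(pn)^{O(1)}$.
\end{lemma}

\begin{proof}
For $J\subseteq E_x$ and $\pi\in\Pi_x$, let $J+\pi$ be the graph on $V_x$ with the
edges of $J$ and a virtual edge between any two vertices of $B_x$ that share a class
of $\pi$. Say that $J$ \emph{realizes} $\pi$ if each class of $\pi$, and each demand
contained in $V_x$, lies in one component of $J+\pi$.

We process the nodes bottom-up. The candidates at $x$ are the unions of one stored
edge set from each child, with or without the edge assigned to $x$. For every
$\pi\in\Pi_x$ and every partition $\alpha$ of $B_x$, we store a cheapest candidate
that realizes $\pi$ and whose own components induce $\alpha$ on $B_x$, if there is
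one. Both conditions are checked directly, which gives the claimed runtime. A set
stored at the root is a solution, since the root bag is empty.

Let $\pi_x=\pi_x(\widetilde F)$ and $\widetilde J_x=\widetilde F\cap E_x$, and let
$\alpha_x$ be the partition that $\widetilde J_x$ induces on $B_x$. We show by
induction that a set $J_x$ of cost at most $\cost(\widetilde J_x)$ is stored for
$(\pi_x,\alpha_x)$. Obtain $J$ from $\widetilde J_x$ by replacing $\widetilde J_y$
with $J_y$ for each child $y$. This is a candidate of cost at most
$\cost(\widetilde J_x)$, so it remains to check the two conditions.

The sets $J_y$ and $\widetilde J_y$ induce the same partition of $B_y$, and no edge
outside $E_y$, real or virtual, touches $V_y\setminus B_y$. Hence the replacements
preserve connectivity among the vertices of $Q=B_x\cup\bigcup_yB_y$, both with and
without the virtual edges of $\pi_x$. In particular, $J$ induces $\alpha_x$ on $B_x$.
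Moreover, $\widetilde J_x+\pi_x$ connects two vertices of $V_x$ whenever
$\widetilde F$ does, because each excursion of a path outside $E_x$ can be replaced
by a virtual edge. So $J+\pi_x$ connects two vertices of $Q$ whenever $\widetilde F$
does.

It follows that $J+\pi_x$ connects the ends of each virtual edge of $J_y+\pi_y$.
Therefore it connects each demand inside $V_y$ and each class of $\pi_y$. These
classes meet $B_y$, so $J+\pi_x$ connects two vertices of $Q\cup\bigcup_yA_y$
whenever $\widetilde F$ does. This set contains $A_x\cup B_x$, as well as both ends
of every demand that lies inside $V_x$ but inside no $V_y$. Thus $J$ realizes $\pi_x$.
\end{proof}

\subsection{Thinning out the active terminals}\label{sec:thin}

The aim of the first stage is the following lemma. It says that, apart from
$O(k/\eps)$ exceptional points per scale, the active terminals can be treated as if
they had constant doubling dimension.

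\begin{lemma}\label{lem:thin}
In polynomial time we can compute, for every node $x$, a set $R_x\subseteq A_x$, a map
$r_x\colon A_x\to R_x$, and sets $X_{x,\delta},Y_{x,\delta}\subseteq V$ for all
$\delta\in\mc S$, such that
\begin{enumerate}[(i)]
\item each point of $R_x$ is within distance $\delta$ of
$X_{x,\delta}\cup Y_{x,\delta}$,
\item $|X_{x,\delta}|\le 802k/\eps$, and
\item each ball of radius $5\delta$ contains at most $800$ points of $Y_{x,\delta}$.
\end{enumerate}
Moreover, there is a solution $F_1$ of cost at most $(1+\eps)\cost(F^\star)$ that
connects $t$ to $r_x(t)$ for all nodes $x$ and all $t\in A_x$.
\end{lemma}

We first give the algorithm, and then construct $F_1$.

\subsubsection{Choosing representatives}

We process the nodes so that children precede their parent. Along the way some
terminals are \emph{discarded} for good, and each of them receives a pointer to another
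terminal. This is only bookkeeping: the demands and the sets $A_x$ do not change.

At node $x$, let $R$ be the set of terminals of $A_x$ that have not been discarded so
far. For each $\delta\in\mc S$, compute a $\delta$-net $N_\delta$ of
$\{t\in R:\dist(t,B_x)>\delta\}$. As long as some ball of radius $5\delta$ contains at
least $801$ points of $N_\delta$, remove $801$ such points from $N_\delta$ and call them
a \emph{$\delta$-bunch}. Each $\delta$-bunch has diameter at most $10\delta$. The
$\delta$-bunches are disjoint, and their union is $\delta$-separated.

\begin{description}
\item[Rule 1:] If for some $\delta$ there are at least $k/\eps$ many $\delta$-bunches,
fix one such $\delta$ and do the following for each $\delta$-bunch $Z$. Let
$W_Z=\{t\in R:\dist(t,Z)\le\delta/2\}$, and let $u_Z$ be a longest-lived element of
$W_Z$. Discard all other terminals of $W_Z$ and let them point to $u_Z$.
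\end{description}

The sets $W_Z$ are pairwise disjoint, so the rule is well defined. After each
application we recompute $R$, the nets and the bunches. Every application discards a
terminal, so there are at most $n$ of them in total.

When the rule no longer applies at $x$, we set $R_x=R$. We let $X_{x,\delta}$ be the
union of $B_x$ and the current $\delta$-bunches, and we let $Y_{x,\delta}$ be what
remains of $N_\delta$. Properties (i) and (iii) hold by construction. For (ii), we have
$|X_{x,\delta}|\le k+1+801k/\eps\le802k/\eps$.

At this moment we also define $r_x(t)$ for $t\in A_x$, by following pointers from $t$
until we reach a terminal that has not been discarded. This process ends, since a
terminal points to one that is discarded later or never. It also stays inside $A_x$. To
see this, suppose that $t'\in A_x$ was discarded at node $y$ and points to $u_Z$. Then
$t'\in A_y$, and $y$ was processed no later than $x$. By Lemma~\ref{lem:active}(b), $x$
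is an ancestor of $y$. As $t'\in W_Z\cap A_x$ and $u_Z$ is longest-lived, we get
$u_Z\in A_x$. Hence $r_x(t)\in R_x$.

\subsubsection{A near-optimal solution}

The cost of Rule~1 will be charged using the following packing lemma, which holds in
any graph. For a single scale it follows by drawing disjoint balls around the points.
What matters is that all scales can be charged simultaneously.

\begin{lemma}\label{lem:packing}
Let $F$ be a subgraph of $G$. For each $\delta\in\mc S$, let $\mc Z_\delta$ be a family
of pairwise disjoint sets of $800$ vertices each, such that
\begin{enumerate}[(a)]
\item each set in $\mc Z_\delta$ has diameter at most $10\delta$,
\item the union of $\mc Z_\delta$ is $(\delta/2)$-separated, and
\item each vertex $z$ of this union is connected in $F$ to a vertex at distance at least
$\delta$ from $z$.
\end{enumerate}
Then $\sum_{\delta\in\mc S}\delta\,|\mc Z_\delta|\le\cost(F)/12$.
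\end{lemma}

\begin{proof}
For this proof only, subdivide all edges of $G$, and hence of $F$, into edges of length
$\eta=\eps/8$. The distances between the original vertices do not change. By the
diameter of an edge set we mean the diameter of the set of its endpoints. For $r\ge\eta$,
consider all partitions of the edges of $F$ into parts of diameter at most $r$, and let
$h(r)$ be the least possible sum of the diameters of the parts. The parts need not be
connected. The function $h$ is non-increasing, and the partition into single edges shows
that $0\le h(r)\le\cost(F)$. We claim that for each $\delta\in\mc S$,
\begin{equation}\label{eq:drop}
h(\delta/8)-h(16\delta)\ \ge\ 89\,\delta\,|\mc Z_\delta|.
\end{equation}

Fix a partition that attains $h(\delta/8)$, and let $z$ be a vertex in the union of
$\mc Z_\delta$. By (c), we can follow a path of $F$ from $z$ until it first reaches
distance $\delta/8$ from $z$. It reaches this distance exactly, as $\delta/8$ is a
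multiple of $\eta$. Let $\mc P_z$ be the set of parts that contain an edge of this path.

For each part in $\mc P_z$, take the smallest interval that contains the distances from
$z$ to all endpoints of its edges. The length of this interval is at most the diameter
of the part, and together these intervals cover $[0,\delta/8]$. So the diameters of the
parts in $\mc P_z$ add up to at least $\delta/8$. Also, all these parts lie within
distance $\delta/4$ of $z$. By (b), the sets $\mc P_z$ are therefore pairwise disjoint.

Now, for each $Z\in\mc Z_\delta$, merge all parts of $\bigcup_{z\in Z}\mc P_z$ into one.
Their diameters added up to at least $800\cdot\delta/8=100\delta$. By (a), the merged
part has diameter at most $10\delta+2\cdot\delta/4\le11\delta$. The new partition is thus
admissible for $h(16\delta)$, and we have saved at least $89\delta$ for each $Z$. This
proves~\eqref{eq:drop}.

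The left-hand side of~\eqref{eq:drop} is the sum of the seven nonnegative differences
$h(r)-h(2r)$ with $r=\delta/8,\delta/4,\dots,8\delta$. When we sum over $\delta$, each
such difference occurs at most seven times, and the differences telescope. Hence
$89\sum_\delta\delta|\mc Z_\delta|\le7h(\eta)\le7\cost(F)$, and $7/89<1/12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
It remains to construct $F_1$. Start with $F^\star$ and go through the pointers in the
order of their creation. Whenever the two ends of a pointer are not yet connected, add a
shortest path between them. The resulting solution $F_1$ connects each $t\in A_x$ to
$r_x(t)$.

Consider one application of Rule~1, at node $x$ and scale $\delta$. The ends of each of
its pointers lie in a common set $W_Z$, so their distance is at most $11\delta$. They also
lie in $A_x$. By Lemma~\ref{lem:active}(a), each added path therefore decreases the number
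of components that meet $B_x$, and this can happen at most $k$ times. The application thus
costs at most $11k\delta$, which is at most $11\eps\delta$ for each of its bunches. If
$m_\delta$ is the total number of bunches in all applications at scale $\delta$, then
\begin{equation}\label{eq:F1}
\cost(F_1)\le\cost(F^\star)+11\eps\sum_{\delta\in\mc S}\delta\, m_\delta.
\end{equation}

Each of these bunches $Z$ has exactly one point within distance $\delta/2$ of $u_Z$. Let
$Z^-$ consist of its other $800$ points, and let $\mc Z_\delta$ be the family of all sets
$Z^-$ that arise at scale $\delta$. We check the hypotheses of Lemma~\ref{lem:packing} for
$F=F^\star$. Condition (a) is clear. Condition (c) holds because a point of a bunch at $x$
is connected in $F^\star$ to $B_x$, and its distance from $B_x$ is more than $\delta$.

Within one application, disjointness and condition (b) are clear as well. So let
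$z\in Z^-$ come from an application at $x$, and let $z'$ belong to a bunch of a later
application at the same scale, at node $y$. Suppose that $\dist(z,z')\le\delta/2$, where
possibly $z=z'$. Since $\dist(z,B_x)>\delta$, a shortest path from $z$ to $z'$ avoids
$B_x$, and so $z'\in V_x\setminus B_x$. We have $z'\in A_y$, and $y$ is not a proper
descendant of $x$. Lemma~\ref{lem:active}(b) now gives $z'\in A_x$. At the time of the
earlier application $z'$ had not been discarded, so it belonged to $W_Z$. It is different
from $u_Z$, because $\dist(z,u_Z)>\delta/2$. Hence that application discarded $z'$, which
contradicts its use in a later bunch.

Lemma~\ref{lem:packing} thus yields $\sum_\delta\delta\,m_\delta\le\cost(F^\star)/12$, and
\eqref{eq:F1} gives $\cost(F_1)\le(1+\eps)\cost(F^\star)$.
\end{proof}

\subsection{From representatives to partitions}\label{sec:partitions}

In the second stage we connect the components of $F_1$ that are close to each other. After
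that, a rough description of each component determines the partition of the active
terminals, and Lemma~\ref{lem:thin} lets us list these descriptions quickly.

\subsubsection{A near-optimal solution}

For a component $C$ of $F_1$ with at least one edge, let $L(C)$ be the least power of two
that is at least $\cost(C)$. Then $1\le L(C)\le\Delta$ and $L(C)<2\cost(C)$. We obtain a
solution $F_2$ by starting from $F_1$ and applying the next rule as long as possible. The
components $C$ and the values $L(C)$ always refer to $F_1$.

\begin{description}
\item[Rule 2:] Let $C,C'$ be components of $F_1$, each with at least one edge, such that
$\dist(C,C')\le3\eps\min\{L(C),L(C')\}$. If the current solution does not connect them,
add a shortest path between them.
\end{description}

\begin{lemma}\label{lem:F2}
We have $\cost(F_2)\le(1+6\eps)\cost(F_1)$.
\end{lemma}

\begin{proof}
The pairs $\{C,C'\}$ to which the rule is applied form a forest on the components of $F_1$,
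since the last pair of a cycle would already have been connected. Root each tree of this
forest, and charge each pair to its child. A component $C$ is charged at most once, and the
amount is at most $3\eps L(C)\le6\eps\cost(C)$.
\end{proof}

\subsubsection{Describing one component}

Fix a node $x$ and a scale $L\ge1$. We call $M\subseteq V$ an \emph{$L$-sketch} of a
subgraph $C$ if each point of $R_x\cap V(C)$ is within distance $2\eps L$ of $M$, and each
point of $M$ is within distance $\eps L$ of $C$.

\begin{lemma}\label{lem:sketch}
In time $k^{O(1/\eps)}n^{O(1)}$ we can list a family $\mc M_{x,L}$ of $k^{O(1/\eps)}$
sets that contains an $L$-sketch of every connected subgraph $C$ with $\cost(C)\le L$ and
$V(C)\cap B_x\neq\emptyset$.
\end{lemma}

\begin{proof}
We enumerate all sequences $M_L,M_{L/2},\dots,M_{\eps L}$ of the following form, and put
their last sets into $\mc M_{x,L}$. The set $M_L$ consists of one vertex of $B_x$. For
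$\delta<L$, the set $M_\delta$ consists of at most $2L/\delta$ points of the pool
\[
X_{x,\delta}\ \cup\ \{v\in Y_{x,\delta}:\dist(v,M_{2\delta})\le5\delta\}.
\]

We first count the sequences. Since $|M_{2\delta}|\le L/\delta\le1/\eps$, properties (ii)
and (iii) of Lemma~\ref{lem:thin} bound the size of the pool by
$802k/\eps+800/\eps\le ck/\eps$, where $c=1202$. For $1\le s\le q$, a set with at most $q$
elements has at most $(eq/s)^s$ subsets of size at most $s$. For $\delta=2^i\eps L$ we use
this with $q=ck/\eps$ and $s=2^{1-i}/\eps$. The binary logarithm of the number of sequences
is then at most
\[
\log_2(k+1)+\sum_{i\ge0}\frac{2^{1-i}}{\eps}\,\bigl(i+\log_2(eck)\bigr)
=O\!\left(\frac{\log k}{\eps}\right).
\]

Now let $C$ be as in the statement, and put $S=R_x\cap V(C)$. We construct a sequence of the
above form in which each point of $S$ is within distance $2\delta$ of $M_\delta$, for all
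$\delta$. For $M_L$ we take any vertex of $V(C)\cap B_x$, which works as $\cost(C)\le L$.
For $\delta<L$, take a $\delta$-net of $S$. It has at most $2L/\delta$ points by
Lemma~\ref{lem:net}. Using property (i), replace each net point by a point of
$X_{x,\delta}\cup Y_{x,\delta}$ at distance at most $\delta$, and let $M_\delta$ be the
resulting set. Each point of $S$ is within distance $2\delta$ of $M_\delta$. Each
$v\in M_\delta$ is within distance $\delta$ of a point of $S$, which in turn is within
distance $4\delta$ of $M_{2\delta}$. So $v$ belongs to the pool. For $\delta=\eps L$, these
distance bounds say that $M_{\eps L}$ is an $L$-sketch of $C$.
\end{proof}

\subsubsection{Partitioning active terminals}

We turn sketches into partitions by the first-match rule of~\cite{BHM11,FL25}, now with
cheaper components taking priority. A \emph{description} at node $x$ consists of
\begin{itemize}
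\item an integer $0\le\ell\le k+1$ and scales $1\le L_1\le\dots\le L_\ell$,
\item a set $M_j\in\mc M_{x,L_j}$ for each $j\in\{1,\dots,\ell\}$, and
\item a partition $\rho$ of the disjoint union of $\{1,\dots,\ell\}$ and $B_x$.
\end{itemize}
The \emph{label} of a vertex of $B_x$ is the vertex itself. The label of $t\in A_x$ is the
least $j$ with $\dist(r_x(t),M_j)\le2\eps L_j$. If some terminal has no label, we ignore the
description. Otherwise we partition $A_x\cup B_x$ by putting two vertices together exactly
when their labels share a class of $\rho$. Let $\Pi_x$ be the family of all partitions
obtained in this way.

\begin{lemma}\label{lem:conform}
For every node $x$ we have $\pi_x(F_2)\in\Pi_x$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_\ell$ be the components of $F_1$ that meet $A_x$. By
Lemma~\ref{lem:active}(a) each of them meets $B_x$, so each has an edge, and $\ell\le k+1$.
Number them so that the scales $L_j=L(C_j)$ are non-decreasing. By Lemma~\ref{lem:sketch},
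there is an $L_j$-sketch $M_j\in\mc M_{x,L_j}$ of $C_j$. Let $\rho$ group the indices and
the bag vertices according to the components of $F_2$, where the index $j$ stands for $C_j$.
This is a description. It suffices to show that each $t\in A_x$ has a label $j$, and that
$F_2$ connects $t$ to $C_j$.

Let $C_i$ be the component that contains $t$. By Lemma~\ref{lem:thin} it also contains
$t'=r_x(t)\in R_x$, so $\dist(t',M_i)\le2\eps L_i$. Hence $t$ has a label $j\le i$. If $j=i$
we are done. Otherwise, $t'$ is within distance $2\eps L_j$ of a point of $M_j$, and that
point is within distance $\eps L_j$ of $C_j$. Therefore
\[
\dist(C_i,C_j)\le3\eps L_j=3\eps\min\{L(C_i),L(C_j)\},
\]
and Rule~2 ensures that $F_2$ connects $C_i$ to $C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute a tree decomposition of width at most $2k+1$ in time
$2^{O(k)}n$~\cite{Kor21}, and from now on write $k$ for this bound. If $\eps_0$ is the
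requested error, we work with the power of two $\eps\in(\eps_0/32,\eps_0/16]$. We round the
weights by Lemma~\ref{lem:round}, run the algorithm of Lemma~\ref{lem:thin}, and list the
families $\Pi_x$. The number of descriptions at one node is at most
\[
(k+2)\cdot\bigl(|\mc S|\cdot k^{O(1/\eps)}\bigr)^{k+1}\cdot(2k+2)^{2k+2}.
\]
The series of the exponential function gives
$|\mc S|^{k+1}\le(k+1)!\,e^{|\mc S|}=k^{O(k)}(n/\eps)^{O(1)}$. So the families have total size
$k^{O(k/\eps)}n^{O(1)}$, and they can be listed within a time bound of the same form.

By Lemma~\ref{lem:conform}, $F_2$ conforms to these families. Lemma~\ref{lem:dp} therefore
finds a solution of cost at most $\cost(F_2)$ in time $2^{O(\frac k\eps\log k)}n^{O(1)}$. By
Lemmas~\ref{lem:round}, \ref{lem:thin} and~\ref{lem:F2}, its ratio for the original instance
is at most $(1+\eps)^2(1+6\eps)\le e^{8\eps}\le1+16\eps\le1+\eps_0$.
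\end{proof}

\section{Runtime lower bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The starting point is the PCP theorem with quasi-linear
proof length, due to Dinur~\cite{Din07} and building on Ben-Sasson and Sudan~\cite{BS08}. We
state it in combination with the linear-size reduction of Papadimitriou and
Yannakakis~\cite{PY91} to formulas with boundedly many occurrences of each variable.

\begin{theorem}[\cite{BS08,Din07,PY91}]\label{thm:pcp}
There are constants $\beta>0$ and $d\in\mathbb N$, and a polynomial time algorithm that maps a
3-SAT formula $\psi$ of size $s$ to a CNF formula $\phi$ with $m\le s(\log s)^{O(1)}$ clauses,
such that the following hold. Each clause of $\phi$ has between one and three literals, on
distinct variables, and each variable occurs in between one and $d$ clauses. If $\psi$ is
satisfiable, then so is $\phi$. Otherwise every assignment falsifies at least $\beta m$ clauses
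of $\phi$.
\end{theorem}

The next reduction has a parameter $g$ that trades width against the size of the gap. It
combines the hubs of~\cite{BHM11} with a two-terminal clause gadget similar to the one in the
vertex cover lower bound of~\cite{FL25}.

\begin{lemma}\label{lem:reduction}
Given $\phi$ as in Theorem~\ref{thm:pcp} and an integer $1\le g\le m$, we can construct in
polynomial time an unweighted \SF instance, a tree decomposition of it of width at most
$(4d+2)g+1$, and a number $n_0$, such that
\begin{enumerate}[(i)]
\item if $\phi$ is satisfiable, then there is a solution of cost $n_0$, and
\item if every assignment falsifies at least $\beta m$ clauses, then every solution costs at
least $(1+\frac{\beta g}{64dm})\,n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $3m$ variables, and each shares a clause with at most $2d$ others. Color them
greedily with $2d+1$ colors, so that the variables of each clause get distinct colors. Split each
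color class into at most $g$ \emph{blocks} of size at most $\lceil3m/g\rceil\le4m/g$. We write
$b(v)$ for the block of a variable $v$. The instance is built as follows.
\begin{itemize}
\item Each block $b$ has two \emph{hubs} $h_b^0$ and $h_b^1$.
\item Each variable $v$ has a terminal $t_v$, which is adjacent to both hubs of $b(v)$.
\item Each occurrence of a variable $v$ in a clause $c$ has a terminal $t_{v,c}$, which is
adjacent to both hubs of $b(v)$. We add the demand $\{t_v,t_{v,c}\}$.
\item Each clause $c$ has two terminals $p_c$ and $q_c$, with the demand $\{p_c,q_c\}$. For each
variable $v$ of $c$, we join $p_c$ to $t_{v,c}$, and we join $q_c$ to $h_{b(v)}^i$, where
$i\in\{0,1\}$ is the value of $v$ that satisfies $c$.
\end{itemize}
Let $H\le(4d+2)g$ be the number of hubs, and let $n_0\le3m+3m+2m=8m$ be the number of terminals.
Deleting the hubs leaves a disjoint union of stars. Adding all hubs to each bag of a width-one
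decomposition of these stars gives the claimed width.

For (i), take a satisfying assignment $\sigma$. Join $t_v$ and all $t_{v,c}$ to
$h_{b(v)}^{\sigma(v)}$. For each clause $c$, pick a variable $v$ that satisfies it, and join $p_c$
to $t_{v,c}$ and $q_c$ to $h_{b(v)}^{\sigma(v)}$. This connects all demands with one edge per
terminal.

For (ii), let $F$ be a solution of cost $n_0+r$. Each terminal is incident to an edge of $F$. The
terminals $t_v$ and $q_c$ are adjacent only to hubs, and each other terminal has a demand to one of
them. So every component of $F$ contains a hub. As the graph has $n_0+H$ vertices, $F$ has at least
$H-r$ components. Hence $r\ge0$, and at most $2r$ hubs share their component with another hub. Call
a block \emph{spoiled} if it has such a hub. At most $2r\cdot(4m/g)\cdot d=8drm/g$ clauses contain a
variable from a spoiled block.

Choose $\sigma(v)$ so that $F$ contains the edge from $t_v$ to $h_{b(v)}^{\sigma(v)}$. We claim that
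$\sigma$ satisfies every clause $c$ that has no variable from a spoiled block. In $F$, the terminal
$p_c$ is adjacent to some $t_{v,c}$, and so it is connected to $t_v$ and to $h_{b(v)}^{\sigma(v)}$.
The terminal $q_c$ is adjacent to some hub $h_{b(v')}^i$, where $v'$ is a variable of $c$ and setting
$v'$ to $i$ satisfies $c$. Because of the demand $\{p_c,q_c\}$, these two hubs lie in one component.
Their blocks are not spoiled, so they are the same hub. The variables of $c$ lie in distinct blocks,
so $v=v'$ and $\sigma(v)=i$, which proves the claim.

We conclude that $\beta m\le8drm/g$. Thus $r\ge\frac{\beta g}{8d}\ge\frac{\beta g}{64dm}\,n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the algorithm exists. Given a 3-SAT formula $\psi$ of size $s$, compute $\phi$ by
Theorem~\ref{thm:pcp}. Let $g$ be the least positive integer with $g^{1+a}>64dm/\beta$. We have
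$g\le m$ unless $m$ is bounded by a constant, in which case we decide $\phi$ directly. Apply
Lemma~\ref{lem:reduction}, and set $k=(4d+2)g+1$ and $\eps=1/\lceil k^a\rceil$. Then
\[
\eps\le g^{-a}<\frac{\beta g}{64dm}
\qquad\text{and}\qquad
\frac k\eps=O(g^{1+a})=O(m).
\]
By the first inequality, a $(1+\eps)$-approximation costs at most $(1+\eps)n_0$ if and only if $\psi$
is satisfiable. By the second, it is found in time
$2^{O(m^{1-\gamma})}s^{O(1)}=2^{O(s^{1-\gamma/2})}$. This contradicts Weak ETH.
\end{proof}

The graphs in this reduction become unions of stars with at most four vertices once the hubs are
deleted. So the lower bound also applies when $k$ bounds the treedepth or the size of a feedback vertex
set. Theorem~\ref{thm:main} is therefore nearly optimal for these two parameters as well.

\end{document}
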